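\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mA{\mathbb{A}}
\def\mG{\mathbb{G}}
\def\mT{\mathbb{T}}
\def\mU{\mathbb{U}}
\def\CA{\mathcal{A}}
\def\CH{\mathcal{H}}
\def\CL{\mathcal{L}}
\def\ga{\mathfrak{a}}
\def\der{\partial}
\def\s{\sigma}
\def\g{\gamma}
\def\vp{\varphi}
\def\la{\lambda}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\Inn{\mathrm{Inn}}
\def\Out{\mathrm{Out}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{The automorphisms of the Jacobian algebra $\mA_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bavula proved that the automorphism group of the Jacobian algebra $\mA_n$ over a field $K$ of characteristic zero is
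$$\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n),$$
with $\mT^n\simeq K^{*n}$ and $\Xi_n\simeq\Z^n$. We give a short proof that starts from the definition of $\mA_n$ and treats all $n\geq1$ at once. It rests on a criterion for an automorphism to be inner, which follows from the left invertibility of the variables. The proof uses no ideal theory, no Fredholm index, no growth estimate and no automorphisms of factor algebras. Bavula's finer decomposition of $\mG_n$ and his isomorphism $\mG_1\simeq(\mT^1\times\Z^{(\Z)})\ltimes\GL_\infty(K)$ are then deduced.

{\em Key Words: Jacobian algebra, automorphism group, inner automorphism, one-sided inverse, weighted shift.}

{\em Mathematics subject classification 2020: 16W20, 16S32.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the action of $\mA_n$ on polynomials.
\item The subgroups $S_n$, $\mT^n$, $\Xi_n$ and $\Inn(\mA_n)$.
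\item The group $\Aut_{K-{\rm alg}}(\mA_n)$.
\item The groups $\ker(\xi)$ and $\mG_1$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K$ is any field of characteristic zero, $\N=\{0,1,\ldots\}$, and $R^*$ denotes the group of invertible elements of a ring or monoid $R$. We write $P_n=K[x_1,\ldots,x_n]$ and $\der_i=\der/\der x_i$. A polynomial is identified with the operator of multiplication by it. The value of an operator $a\in\End_K(P_n)$ at a polynomial $g$ is written $a*g$.

\medskip

{\it Definition}, \cite{Jacalg}. Put $H_i:=\der_ix_i$, an invertible operator on $P_n$. The {\em Jacobian algebra} is
$$\mA_n:=K\langle x_i,\der_i,H_i^{-1}\mid i=1,\ldots,n\rangle\subseteq\End_K(P_n).$$

Let $\mG_n:=\Aut_{K-{\rm alg}}(\mA_n)$. This group contains the inner automorphisms $\omega_w:a\mapsto waw^{-1}$, the group $S_n$ of permutations of the variables, and the groups $\mT^n=\{t_\la\mid\la\in K^{*n}\}$ and $\Xi_n=\{\mu_{H^m}\mid m\in\Z^n\}$, where
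$$t_\la:\ x_i\mapsto\la_ix_i,\ \ \der_i\mapsto\la_i^{-1}\der_i;\qquad
\mu_{H^m}:\ x_i\mapsto x_iH_i^{m_i},\ \ \der_i\mapsto H_i^{-m_i}\der_i.$$
Our purpose is to give a simple proof of the main theorem of Bavula's paper \cite{Jacaut}.
\begin{itemize}
\item (Theorem \ref{main}) $\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n)$.
\end{itemize}
Iterated semi-direct products are bracketed from the right. We also recover the statements that accompany this theorem in \cite{Jacaut}. In them, $\xi$ sends an automorphism to its reduction modulo a certain ideal $\ga_n$, and $\mU_n\simeq(\Z^n)^{(\Z)}$. The definitions are given in Section \ref{KER}.
\begin{itemize}
\item (Theorem \ref{fine}.(1)) $\mG_n=S_n\ltimes(\mT^n\times\mU_n)\ltimes\ker(\xi)$ {\em and} $\ker(\xi)\simeq(1+\ga_n)^*$.
\item (Theorem \ref{fine}.(2)) $\mG_1\simeq(\mT^1\times\Z^{(\Z)})\ltimes\GL_\infty(K)$.
\item (Theorem \ref{fine}.(3)) $\mG_n\supseteq S_n\ltimes(\mT^n\times\mU_n)\ltimes\GL_\infty(K)\ltimes\cdots\ltimes\GL_\infty(K)$, {\em with $2^n-1$ copies of $\GL_\infty(K)$.}
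\end{itemize}

The only earlier proof known to us is that of \cite{Jacaut}. It uses the structure theory of $\mA_n$ from \cite{Jacalg} and a presentation of $\mA_n$ as a generalized Weyl algebra. The case $n=1$ is settled by a rigidity theorem and the Fredholm index. For general $n$, all automorphisms of $\mA_n/\ga_n$ are computed, and a growth estimate for eigenspaces decides which of them lift to $\mA_n$. Finally, a formula summed over the subsets of $\{1,\ldots,n\}$ shows that $\ker(\xi)$ consists of inner automorphisms. Related algebras are treated in \cite{Shrekaut}, \cite{Intaut} and \cite{AAJZ}; the paper \cite{Intaut} takes the description of $\mG_n$ as an input.

The present proof runs as follows. Each automorphism is conjugation by a linear bijection $\vp$ of $P_n$. We look at $\vp$ only on the monomials $x^\alpha$ all of whose exponents are large. On these, after removing a permutation and an element of $\mT^n\times\Xi_n$, the map $\vp$ is a weighted shift. More precisely, $\vp x^p=x^qu$ for some $p,q\in\N^n$ and $u\in\mA_n^*$. As $x^p$ and $x^q$ have left inverses in $\mA_n$, this one equation puts both $\vp$ and $\vp^{-1}$ in $\mA_n$ (Proposition \ref{inner}). The main saving is that {\em we need not know that $p=q$}. This is why no index or growth argument occurs.

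Several ingredients are borrowed. Lemma \ref{spatial} is a case of the classical isomorphism theorem for primitive rings with minimal one-sided ideals \cite[Chapter IV]{Jacobson}, and it is also a starting point of \cite{Jacaut}. Lemma \ref{symbol}.(2) is the usual extreme-term argument for units of group rings, cf.\ \cite{Higman}. Lemma \ref{factorial} is an elementary case of the Ore--Sato theorem on hypergeometric terms (see \cite{AP}), and similar calculations occur in Sections 5 and 6 of \cite{Jacaut}. Three further ideas come from Sections 6 and 7 of \cite{Jacaut}: to use the invertibility of both $H_i$ and $H_i+1$, to regard large monomials as eigenvectors, and to rebuild $\vp$ from its values on them using the images of the left inverses of the $x_i$. What we add is the criterion of Proposition \ref{inner}, for arbitrary step and weight, and the direct route to it. All of these ingredients are proved below.

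Sections \ref{PREL}--\ref{MAIN} contain the complete proof of the main theorem. Section \ref{KER} contains its consequences.

\section{Preliminaries on the action of $\mA_n$ on polynomials}\label{PREL}

Here we realize automorphisms by linear maps, and we describe how a left invertible element of $\mA_n$ acts on large monomials.

Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$ and put $y_i:=H_i^{-1}\der_i$. The algebra $\mA_n$ is generated by the $x_i$, $y_i$ and $H_i^{\pm1}$, and
\begin{equation}\label{act}
x_i*x^\alpha=x^{\alpha+e_i},\qquad H_i*x^\alpha=(\alpha_i+1)x^\alpha,\qquad
y_i*x^\alpha=\begin{cases}x^{\alpha-e_i}&\text{if }\alpha_i>0,\\0&\text{if }\alpha_i=0.\end{cases}
\end{equation}
Hence, for $p\in\N^n$ and $k\in\N$,
\begin{equation}\label{rel}
y^px^p=1,\qquad H_ix_j=x_j(H_i+\delta_{ij}),\qquad (H_i+k)^{-1}=y_i^kH_i^{-1}x_i^k\in\mA_n.
\end{equation}
The $\mA_n$-module $P_n$ is simple, because a suitable derivative of any nonzero polynomial is a nonzero constant.

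\medskip

{\bf Automorphisms as conjugations}. If $\vp\in\Aut_K(P_n)$ is a linear bijection with $\vp\mA_n\vp^{-1}=\mA_n$, let $\s_\vp\in\mG_n$ be the automorphism $a\mapsto\vp a\vp^{-1}$.

\begin{lemma}\label{spatial}
Every $\s\in\mG_n$ has the form $\s_\vp$, and $\vp$ is unique up to a factor in $K^*$.
\end{lemma}

{\it Proof}. The idempotent $E:=\prod_i(1-x_iy_i)$ fixes $1$ and kills all other monomials. So $agE=(a*g)E$ for $a\in\mA_n$ and $g\in P_n$. Choose $v\neq0$ in the image of $\s(E)$, and put $\vp*g:=\s(gE)*v$. Then
$$\s(a)*(\vp*g)=\s(agE)*v=\vp*(a*g),$$
that is, $\s(a)\vp=\vp a$. Thus the kernel and the image of $\vp$ are submodules of $P_n$. Since $\vp*1=v\neq0$, the map $\vp$ is bijective.

For uniqueness, note that an operator commuting with all the $x_i$ is multiplication by a polynomial. If it also commutes with all the $\der_i$, this polynomial is constant. $\Box$

\medskip

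{\bf Eventual shifts}. Let $z=(z_1,\ldots,z_n)$ be new variables, and let $\CL_n$ be the localization of $K[z]$ at the elements $z_i+k$, where $1\leq i\leq n$ and $k\in\Z$. By unique factorization, $\CL_n^*$ consists of the finite products
\begin{equation}\label{units}
f=\nu\prod_{i,k}(z_i+k)^{n_{ik}},\qquad \nu\in K^*,\ \ n_{ik}\in\Z.
\end{equation}
The phrase `for $\alpha\gg0$' means `for all $\alpha\in p+\N^n$, for some $p\in\N^n$'. An element of $\CL_n$ can be evaluated at $\alpha\gg0$. It is determined by these values, since $K$ has characteristic zero.

\medskip

{\it Definition}. An operator $\vp\in\End_K(P_n)$ is an {\em eventual shift}, of {\em weight} $f\in\CL_n^*$ and {\em step} $\g\in\Z^n$, if
$$\vp*x^\alpha=f(\alpha)x^{\alpha+\g}\quad\text{for }\alpha\gg0.$$

\begin{lemma}\label{symbol}
\begin{enumerate}
\item For each $a\in\mA_n$ there are unique elements $a_\g\in\CL_n$ $(\g\in\Z^n)$, almost all zero, such that $a*x^\alpha=\sum_\g a_\g(\alpha)x^{\alpha+\g}$ for $\alpha\gg0$. For $a,b\in\mA_n$,
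\begin{equation}\label{prod}
(ba)_\varepsilon(z)=\sum_{\g+\delta=\varepsilon}b_\delta(z+\g)\,a_\g(z).
\end{equation}
\item Every left invertible element of $\mA_n$ is an eventual shift.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The values $a_\g(\alpha)$ for $\alpha\gg0$ are determined by $a$, which gives uniqueness. The generators have such expansions by (\ref{act}). If $a$ and $b$ have them, then so do their linear combinations, and so does $ba$, with coefficients (\ref{prod}).

2. Let $ba=1$, and order $\Z^n$ lexicographically. Let $\g_-$ and $\g_+$ be the least and the greatest $\g$ with $a_\g\neq0$. Define $\delta_-$ and $\delta_+$ in the same way for $b$. For $\varepsilon=\g_-+\delta_-$ and for $\varepsilon=\g_++\delta_+$, the sum (\ref{prod}) has exactly one nonzero term. Hence $\g_-+\delta_-=\g_++\delta_+=0$. This forces $\g_-=\g_+=:\g$, and then $b_{-\g}(z+\g)a_\g(z)=1$. So $a_\g\in\CL_n^*$. $\Box$

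\section{The subgroups $S_n$, $\mT^n$, $\Xi_n$ and $\Inn(\mA_n)$}\label{SUB}

We now identify the maps $\vp$ that correspond to the four factors in the main theorem.

\medskip

{\bf The groups $S_n$, $\mT^n$ and $\Xi_n$}. A permutation $s\in S_n$ acts on $P_n$ by $x_i\mapsto x_{s(i)}$. Conjugation by this map permutes the indices of the generators of $\mA_n$, and it is also denoted by $s$. For $\la\in K^{*n}$ and $m\in\Z^n$, define a diagonal operator $d_{\la,m}$ by
$$d_{\la,m}*x^\alpha:=\la^\alpha(\alpha!)^m\,x^\alpha,\qquad\text{where}\quad \la^\alpha(\alpha!)^m:=\prod_{i=1}^n\la_i^{\alpha_i}(\alpha_i!)^{m_i}.$$
By (\ref{act}), conjugation by $d_{\la,m}$ acts as follows:
$$x_i\mapsto\la_ix_iH_i^{m_i},\qquad y_i\mapsto\la_i^{-1}H_i^{-m_i}y_i,\qquad H_i\mapsto H_i.$$
Also, $d_{\la,m}d_{\la',m'}=d_{\la\la',m+m'}$. So these conjugations are automorphisms of $\mA_n$, namely the $t_\la\mu_{H^m}$, and they form a group $\mT^n\times\Xi_n\simeq K^{*n}\times\Z^n$. Conjugating $d_{\la,m}$ by $s$ permutes the coordinates of $\la$ and $m$, and only the identity $e$ of $S_n$ fixes every $H_i$. Therefore $S_n\ltimes(\mT^n\times\Xi_n)$ is a subgroup of $\mG_n$.

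\medskip

{\bf The group $\Inn(\mA_n)$}. The next criterion is the key to the proof.

\begin{proposition}\label{inner}
An automorphism $\s=\s_\vp\in\mG_n$ is inner iff $\vp$ is an eventual shift.
\end{proposition}

{\it Proof}. If $\s$ is inner, then $\vp\in\mA_n^*$ by the uniqueness in Lemma \ref{spatial}, and Lemma \ref{symbol}.(2) applies.

Conversely, let $\vp$ be an eventual shift of step $\g$ and weight $f$, with $f$ written as in (\ref{units}). Choose $p\in\N^n$ so large that $q:=p+\g\in\N^n$, that $\vp*x^\alpha=f(\alpha)x^{\alpha+\g}$ for all $\alpha\in p+\N^n$, and that $p_i+k\geq1$ whenever $n_{ik}\neq0$. By (\ref{rel}),
$$u:=\nu\prod_{i,k}(H_i+p_i+k-1)^{n_{ik}}$$
is a unit of $\mA_n$. It satisfies $u*x^\alpha=f(\alpha+p)x^\alpha$ for {\em all} $\alpha\in\N^n$. Hence $\vp x^p=x^qu$ in $\End_K(P_n)$, and so
\begin{equation}\label{key}
\begin{aligned}
\s(y^p)\,x^qu&=\vp y^p\vp^{-1}\cdot\vp x^p=\vp,\\
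u^{-1}y^q\,\s(x^p)&=u^{-1}y^q\cdot x^qu\,\vp^{-1}=\vp^{-1}.
\end{aligned}
\end{equation}
Both left-hand sides lie in $\mA_n$. Thus $\vp\in\mA_n^*$. $\Box$

\section{The group $\Aut_{K-{\rm alg}}(\mA_n)$}\label{MAIN}

In this section the main theorem is proved. Lemma \ref{monomial} shows that $\vp$ sends large monomials to multiples of monomials, and Lemma \ref{factorial} will determine the coefficients.

\begin{lemma}\label{monomial}
Let $\s_\vp\in\mG_n$. Then there are $s\in S_n$, $\beta\in\Z^n$ and scalars $c(\alpha)\in K^*$ such that
$$s^{-1}\vp*x^\alpha=c(\alpha)x^{\alpha+\beta}\quad\text{for }\alpha\gg0.$$
\end{lemma}

{\it Proof}. Write $a':=\vp^{-1}a\vp$ for $a\in\mA_n$. By (\ref{rel}), the elements $H_i'$, $H_i'+1$ and $x_j'$ are left invertible in $\mA_n$, so they are eventual shifts. The step of $H_i'$ is zero, since otherwise $(H_i'+1)*x^\alpha$ would involve two monomials for $\alpha\gg0$. Let $h_i\in\CL_n^*$ be the weight of $H_i'$, and let $\g_j\in\Z^n$ be the step of $x_j'$.

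We have $H_i\vp=\vp H_i'$. So, for $\alpha\gg0$, the nonzero polynomial $\vp*x^\alpha$ is an eigenvector of each $H_i$, with eigenvalue $h_i(\alpha)$. By (\ref{act}), the numbers $h_i(\alpha)$ are positive integers and
\begin{equation}\label{eigen}
\vp*x^\alpha=c(\alpha)\prod_{i=1}^nx_i^{h_i(\alpha)-1},\qquad c(\alpha)\in K^*.
\end{equation}

It remains to find the $h_i$. Applying the relation $H_i'x_j'=x_j'(H_i'+\delta_{ij})$ to large monomials, we get
$$h_i(z+\g_j)=h_i(z)+\delta_{ij}.$$
Thus translation by an integer combination $\sum_jl_j\g_j$ adds $l_i$ to $h_i$. In particular, $\g_1,\ldots,\g_n$ are linearly independent, so they form a basis of $\Q^n$. Let $\ell_1,\ldots,\ell_n$ be the dual basis of linear forms. The rational function $h_i-\ell_i$ is invariant under translation by the lattice $\sum_j\Z\g_j$, which contains $N\Z^n$ for some $N\geq1$. It is therefore periodic in each variable, hence constant.

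So $h_i$ is a polynomial of degree one with linear part $\ell_i$. As it is a unit of $\CL_n$, (\ref{units}) gives
$$h_i=\nu_i(z_{\rho(i)}+k_i),\qquad\nu_i\in K^*,\ \ k_i\in\Z.$$
Here $\rho$ is a permutation, because the $\ell_i$ are linearly independent. Since $h_i(\alpha)$ is a positive integer for all $\alpha\gg0$, the slope $\nu_i$ is a positive integer. It divides $\ell_i(\g_i)=1$, so $\nu_i=1$. Now (\ref{eigen}) gives the claim, with $s=\rho^{-1}$ and $\beta_{\rho(i)}=k_i-1$. $\Box$

\medskip

For $f\in\CL_n^*$, put $\Delta_if:=f(z+e_i)/f(z)$. The map $\Delta_i$ is multiplicative, and $\Delta_if=1$ iff $f$ does not depend on $z_i$. By (\ref{units}),
\begin{equation}\label{infty}
\Delta_if\ \text{ belongs to $K(z_i)$ and takes the value $1$ at $z_i=\infty$.}
\end{equation}

\begin{lemma}\label{factorial}
Let $f_1,\ldots,f_n\in\CL_n^*$. Suppose that scalars $c(\alpha)\in K^*$ satisfy $c(\alpha+e_i)=f_i(\alpha)c(\alpha)$ for all $i$ and $\alpha\gg0$. Then there are $r\in\CL_n^*$, $\la\in K^{*n}$ and $m\in\Z^n$ such that $c(\alpha)=r(\alpha)\la^\alpha(\alpha!)^m$ for $\alpha\gg0$.
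\end{lemma}

{\it Proof}. Let $i\neq j$. Computing $c(\alpha+e_i+e_j)$ in two ways gives $\Delta_jf_i=\Delta_if_j$. By (\ref{infty}), this function lies in $K(z_j)\cap K(z_i)=K$ and equals $1$. Hence $f_i$ depends on $z_i$ only.

Since $z_i+k+1=(z_i+k)\Delta_i(z_i+k)$, every factor $z_i+k$ equals $z_i+1$ times $\Delta_i$ of a unit that depends on $z_i$ only. Therefore
$$f_i=\la_i(z_i+1)^{m_i}\Delta_ir_i$$
for some $\la_i\in K^*$, $m_i\in\Z$ and $r_i\in\CL_n^*\cap K(z_i)$. Put $r:=r_1\cdots r_n$. Then $r(\alpha)\la^\alpha(\alpha!)^m$ satisfies the same recurrences as $c(\alpha)$. So their ratio is constant for $\alpha\gg0$, and we absorb this constant into $r$. $\Box$

\begin{theorem}\label{main}
$\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n)$ for all $n\geq1$. In particular, $\Out(\mA_n)\simeq S_n\ltimes(K^{*n}\times\Z^n)$.
\end{theorem}

{\it Proof}. We must show that the subgroup $S_n\ltimes(\mT^n\times\Xi_n)$ is a complement to the normal subgroup $\Inn(\mA_n)$.

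{\it Their product is $\mG_n$.} Let $\s=\s_\vp\in\mG_n$. Take $s$, $\beta$ and $c$ from Lemma \ref{monomial}, and put $\psi:=s^{-1}\vp$. The element $\psi^{-1}x_i\psi$ is left invertible in $\mA_n$, and
$$\psi^{-1}x_i\psi*x^\alpha=\frac{c(\alpha)}{c(\alpha+e_i)}\,x^{\alpha+e_i}\quad\text{for }\alpha\gg0.$$
By Lemma \ref{symbol}.(2), the coefficient is given by a unit of $\CL_n$. So Lemma \ref{factorial} applies, and $c(\alpha)=r(\alpha)\la^\alpha(\alpha!)^m$ for $\alpha\gg0$. This means that $\psi d_{\la,m}^{-1}$ is an eventual shift of weight $r$ and step $\beta$. By Proposition \ref{inner}, the corresponding automorphism $s^{-1}\s(t_\la\mu_{H^m})^{-1}$ is inner. Hence $\s\in st_\la\mu_{H^m}\Inn(\mA_n)$.

{\it Their intersection is trivial.} Suppose that $st_\la\mu_{H^m}$ is inner. By Proposition \ref{inner}, $sd_{\la,m}$ is an eventual shift, say of weight $r$ and step $\g$. Its action on $(x_1\cdots x_n)^k$ for large $k$ shows that $\g=0$. So $s$ fixes all large monomials, and $s=e$. Then $r(\alpha)=\la^\alpha(\alpha!)^m$ for $\alpha\gg0$, whence $\Delta_ir=\la_i(z_i+1)^{m_i}$. By (\ref{infty}), $m_i=0$ and $\la_i=1$ for all $i$. $\Box$

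\section{The groups $\ker(\xi)$ and $\mG_1$}\label{KER}

In this section, the other descriptions of $\mG_n$ listed in the Introduction are derived from Theorem \ref{main}. We identify $\mA_n$ with $\mA_1^{\otimes n}$, acting on $P_n=P_1^{\otimes n}$.

\medskip

{\bf The ideal $\ga_n$ and the homomorphism $\xi$}. The elements $E_{jk}:=x^j(1-xy)y^k$ of $\mA_1$ are the matrix units for the monomial basis of $P_1$. Their span $F$ is the algebra of $\N\times\N$ matrices with finitely many nonzero entries, and $\GL_\infty(K):=(1+F)^*$. Let $F(i)$ and $E_{jk}(i)$ be the copies of $F$ and $E_{jk}$ in the $i$th tensor factor of $\mA_n$. Let $\ga_n$ be the ideal generated by all the $F(i)$, or equivalently by the elements $1-x_iy_i$.

Let $\CA_n:=\bigoplus_{\g\in\Z^n}x^\g\CL_n$ be the skew Laurent polynomial ring in which $f(z)x^\g=x^\g f(z+\g)$, and let $\CA_0:=K$. Like $\CL_n$, the ring $\CA_n$ is a Noetherian domain. By (\ref{prod}), the map
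$$\pi_n:\mA_n\to\CA_n,\qquad a\mapsto\sum_\g x^\g a_\g,$$
is an algebra homomorphism. The kernel of $\pi_1$ consists of the elements that kill almost all monomials, so it is $F$. As $\pi_n=\pi_1^{\otimes n}$, we get $\ker(\pi_n)=\ga_n$.

One-sided inverses in a domain are two-sided. Hence $\pi_n\s(1-x_iy_i)=0$ for all $\s\in\mG_n$, and so $\ga_n$ is $\mG_n$-invariant. Reduction modulo $\ga_n$ therefore defines a homomorphism $\xi:\mG_n\to\Aut_{K-{\rm alg}}(\mA_n/\ga_n)$.

\medskip

{\bf The groups $\CH_n$ and $\mU_n$}. For $k\in\Z$, let $H_{i,k}$ be the diagonal operator obtained from $H_i+k$ by replacing the eigenvalue $0$, if it occurs, by $1$. It is a unit of $\mA_n$. For $k\geq0$, this is (\ref{rel}). For $k=-l<0$, we have $H_{i,k}\in H_i-l+F(i)$ and $H_{i,k}^{-1}\in x_i^lH_i^{-1}y_i^l+F(i)$.

Let $\CH_n$ be the abelian group generated by the $H_{i,k}$. Since $\pi_n(H_{i,k})=z_i+k+1$, it is free abelian on these generators, and $\pi_n$ induces an isomorphism $K^*\times\CH_n\simeq\CL_n^*$.

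Write $u\in\CH_n$ as $u_1\cdots u_n$, where $u_i$ collects the generators with first index $i$, and let $u_i(j)$ be the eigenvalue of $u_i$ on $x_i^j$. Conjugation by the diagonal map $x^\alpha\mapsto\bigl(\prod_i\prod_{0\leq j<\alpha_i}u_i(j)\bigr)x^\alpha$ is the automorphism
$$\mu_u:\quad x_i\mapsto x_iu_i,\qquad y_i\mapsto u_i^{-1}y_i,\qquad H_i\mapsto H_i.$$
These automorphisms form a group $\mU_n\simeq\CH_n\simeq(\Z^n)^{(\Z)}$, the direct sum of copies of $\Z^n$ indexed by $\Z$. It contains $\Xi_n$, commutes with $\mT^n$ and is normalized by $S_n$. For $u=H_{i,k+1}H_{i,k}^{-1}$, the product above telescopes, and the diagonal map is a scalar multiple of $H_{i,k}$. Hence
\begin{equation}\label{HinU}
\omega_h\in\mU_n\quad\text{for all }h\in\CH_n.
\end{equation}

The next lemma is contained in \cite[Theorem 4.4]{Jacalg}. We include a proof.

\begin{lemma}\label{unitgroup}
$\mA_n^*=K^*\,\CH_n\,(1+\ga_n)^*$.
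\end{lemma}

{\it Proof}. Let $w\in\mA_n^*$. It is an eventual shift. After multiplying it on the right by an element of $K^*\CH_n$, we may assume that its weight is $1$. Then $wx^p=x^q$ for some $p,q\in\N^n$. It suffices to prove that $p=q$, for then $\pi_n(w)=1$ and $w$ lies in the normal subgroup $(1+\ga_n)^*$. By symmetry, we need only show that $p_1=q_1$.

The space $M:=K[x_1]\otimes\CA_{n-1}$ is an $(\mA_n,\CA_{n-1})$-bimodule, where the last $n-1$ tensor factors of $\mA_n$ act through $\pi_{n-1}$. The elements $x_2,\ldots,x_n$ act on $M$ bijectively. So $w$ is an automorphism of the right $\CA_{n-1}$-module $M$ that maps $x^pM=x_1^{p_1}M$ onto $x^qM=x_1^{q_1}M$. The two factor modules are therefore isomorphic. They are free of ranks $p_1$ and $q_1$ over a nonzero Noetherian ring, so $p_1=q_1$. $\Box$

\begin{theorem}\label{fine}
\begin{enumerate}
\item $\mG_n=S_n\ltimes(\mT^n\times\mU_n)\ltimes\ker(\xi)$, and $w\mapsto\omega_w$ is an isomorphism $(1+\ga_n)^*\to\ker(\xi)$.
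\item $\mG_1\simeq(\mT^1\times\Z^{(\Z)})\ltimes\GL_\infty(K)$.
\item $\mG_n\supseteq S_n\ltimes(\mT^n\times\mU_n)\ltimes\underbrace{\GL_\infty(K)\ltimes\cdots\ltimes\GL_\infty(K)}_{2^n-1}$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Consider the subgroups $R:=S_n\mT^n\mU_n$ and $W:=\{\omega_w\mid w\in(1+\ga_n)^*\}\subseteq\ker(\xi)$. The only scalar in $1+\ga_n$ is $1$, so $W\simeq(1+\ga_n)^*$ by Lemma \ref{spatial}. By Theorem \ref{main}, Lemma \ref{unitgroup} and (\ref{HinU}), we have $\mG_n=RW$.

Suppose that $st_\la\mu_u\in\ker(\xi)$. Then $\pi_n(\la_ix_{s(i)}s(u_i))=x_i$ for all $i$. So $s=e$ and $\pi_n(\la_iu_i)=1$, whence $\la_i=1$ and $u_i=1$. It follows that $R=S_n\ltimes(\mT^n\times\mU_n)$ and $R\cap\ker(\xi)=\{e\}$. Therefore $\ker(\xi)=W$.

2. This is statement 1 for $n=1$, as $\ga_1=F$.

3. For $\emptyset\neq I\subseteq\{1,\ldots,n\}$, put $F_I:=\bigotimes_{i\in I}F(i)\subseteq\ga_n$. A bijection $\N^I\to\N$ gives $F_I\simeq F$. The sum of the $F_I$ is direct because $1\notin F$, and $F_IF_{I'}\subseteq F_{I\cup I'}$. List these subsets as $I_1,\ldots,I_{2^n-1}$ in order of non-decreasing size, and put $J_k:=\bigoplus_{l\geq k}F_{I_l}$. Then $J_k$ is the direct sum of its subalgebra $F_{I_k}$ and its ideal $J_{k+1}$, where $J_{2^n}=0$. Hence
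$$(1+J_k)^*=(1+F_{I_k})^*\ltimes(1+J_{k+1})^*\simeq\GL_\infty(K)\ltimes(1+J_{k+1})^*.$$
So the subgroup $(1+J_1)^*$ of $(1+\ga_n)^*$ is an iterated semi-direct product of $2^n-1$ copies of $\GL_\infty(K)$. It is $R$-invariant, since $S_n$ permutes the $F_I$ and the elements of $\mT^n\times\mU_n$ multiply each $E_{jk}(i)$ by a scalar. Now apply statement 1. $\Box$

\medskip

{\it Remark}. Let $\s=\omega_w$ with $w\in(1+\ga_n)^*$. Then $wx^p=x^p$ for $p\gg0$. So (\ref{key}) expresses $w$ and its inverse directly through $\s$:
$$w=\s(y^p)\,x^p,\qquad w^{-1}=y^p\,\s(x^p)\qquad(p\gg0).$$
These products take the place of the two sums over subsets of $\{1,\ldots,n\}$ in \cite[Section 7]{Jacaut}.

\end{document}
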